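\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\Bd}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\red}{\mathrm{red}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vnr}{\mathbin{\bar\rtimes}}
\newcommand{\vnt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
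\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\VN}{VN}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nuclearity and amenability]{Nuclearity and amenability for actions of inner amenable groups on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the locally compact groups for which nuclearity of a reduced crossed product forces the action to be amenable. Buss, Echterhoff and Willett asked for a description of this class, and a published theorem asserts that it contains every inner amenable group. We show that this assertion is false: a Lie group $\T^2\rtimes\F_2$ has a non-amenable action on the compact operators whose crossed product has continuous trace.

We then identify the right hypothesis. Every quasi-SIN group belongs to the class, and we prove the converse for all second countable IN groups and all inner amenable Lie groups. For the latter, the condition says that the image of the adjoint representation has amenable closure.

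The converse comes from a general construction of non-amenable actions with the weak containment property and continuous-trace crossed product. It needs neither free subgroups nor exactness, and it applies to a compact extension of every non-amenable countable group.
\end{abstract}

\maketitle

\section{Introduction}

For a discrete group $G$, amenability of an action on a nuclear $C^*$-algebra $A$ can be read off from the crossed product. Claire Anantharaman-Delaroche \cite[Th\'eor\`eme 4.5]{AD87} proved that $A\rtimes_\red G$ is nuclear if and only if $A$ is nuclear and the action is amenable. Alcides Buss, Siegfried Echterhoff and Rufus Willett \cite{BEW} developed the theory of amenable actions of locally compact groups, and showed that the `if' part remains true there. The `only if' part does not, since $C^*_\red(G)$ is nuclear for every connected Lie group \cite{Connes}. In \cite[Question 8.8]{BEW} they ask for a description of the class
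\[
\CC:=\{G : \text{every $G$-$C^*$-algebra $A$ with $A\rtimes_\red G$ nuclear is amenable}\}.
\]
This paper has three aims:
\begin{enumerate}
\item Show that inner amenable groups need not belong to $\CC$.
\item Give a condition that is sufficient for membership in $\CC$, and prove that it is necessary for groups with an invariant compact neighbourhood of the identity.
\item Determine which inner amenable Lie groups belong to $\CC$.
\end{enumerate}
The next three subsections describe the results.

\subsection{Inner amenability}

A locally compact group $G$ is \emph{inner amenable} if $L^\infty(G)$ has a conjugation invariant mean. It is an \emph{IN group} if the identity has a compact neighbourhood that is invariant under conjugation, and a \emph{SIN group} if it has a basis of such neighbourhoods. IN groups are inner amenable.

Anthony Lau and Alan Paterson \cite{LP} showed that an inner amenable group with injective group von Neumann algebra is amenable. Anantharaman-Delaroche \cite[Theorem 5.8]{AD02} showed that nuclearity of $C_0(X)\rtimes_\red G$ implies amenability of the action if $G$ has her property (W), which Jason Crann \cite{Crann} identified with inner amenability. The extension to noncommutative coefficients, that every inner amenable group lies in $\CC$, is stated by Andrew McKee and Reyhaneh Pourshahami in \cite[Corollary 6.6]{MP}. It is recorded in \cite[Chapter 8]{BEW} as the best available answer to the question. Our first result shows that it is not correct.

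\begin{theorem}\label{thm:example}
There is a semidirect product $G=\T^2\rtimes\F_2$ and a non-amenable action of $G$ on the compact operators $\K$ such that $\K\rtimes_\mx G=\K\rtimes_\red G$ has continuous trace. In particular $G$ is an IN Lie group that does not belong to $\CC$.
\end{theorem}

\subsection{Quasi-SIN groups}

For noncommutative coefficients the invariant mean has to be concentrated at the identity. For the conjugation action, the following notion goes back to Viktor Losert and Harald Rindler \cite{LR84}.

\begin{definition}\label{def:qsin}
Let a group $G$ act by topological automorphisms on a locally compact group $K$. We call $K$ \emph{$G$-quasi-SIN} if for every neighbourhood $V$ of $e$ in $K$, every finite set $Q\subseteq G$ and every $\epsilon>0$ there is an absolutely continuous probability measure $\nu$ on $K$ with
\[
\nu(V)=1\quad\text{and}\quad \|g\nu-\nu\|<\epsilon\quad\text{for all } g\in Q.
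\]
A locally compact group $G$ is \emph{quasi-SIN} if it is $G$-quasi-SIN for the conjugation action.
\end{definition}

SIN groups and amenable groups are quasi-SIN \cite{LR84}. For a compact group $L$, write $D(L)$ for the discrete group of continuous homomorphisms $L\to\T$. If a group $H$ acts on $L$, then $D(L)\rtimes H$ acts on $D(L)$ by affine transformations. Here is our main result.

\begin{theorem}\label{thm:main}
For a second countable locally compact group $G$, consider the following statements:
\begin{enumerate}
\item $G$ is quasi-SIN;
\item every $G$-von Neumann algebra $M$ with $M\vnr G$ injective is amenable;
\item $G$ belongs to $\CC$;
\item every separable continuous-trace $G$-$C^*$-algebra $A$ such that $A\rtimes_\mx G=A\rtimes_\red G$ has continuous trace is amenable;
\item for every compact subgroup $L$ of $G$, the set $D(L)$ has a mean that is invariant under $D(L)\rtimes N_G(L)$.
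\end{enumerate}
Then
\[
(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5).
\]
All five statements are equivalent if $G$ has a compact normal subgroup with quasi-SIN quotient. In particular they are equivalent if $G$ is an IN group.
\end{theorem}

The implication (1) $\Rightarrow$ (2) is an averaging argument of a familiar kind. The substance of the theorem is in (4) $\Rightarrow$ (5) and (5) $\Rightarrow$ (1). For the first of these we twist the action of $N_G(L)$ on the dual of $L$ by characters, so that it becomes proper. As $G$ may have no free subgroups, the twisting is done along a random walk indexed by a tree. For the second we use the structure theory of compact groups to show that characters of subgroups detect every failure of the quasi-SIN property in a compact normal subgroup.

All discrete groups lie in $\CC$. The next result shows that a compact kernel can destroy this for every non-amenable one.

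\begin{corollary}\label{cor:bernoulli}
Let $\Gamma$ be a countable group and let $G=(\Z/2)^\Gamma\rtimes\Gamma$, where the compact group $(\Z/2)^\Gamma$ carries the shift action. Then $G\in\CC$ if and only if $\Gamma$ is amenable. If $\Gamma$ is not amenable, then $G$ has a non-amenable action on a continuous-trace algebra whose maximal and reduced crossed products agree.
\end{corollary}

\subsection{Lie groups}

For Lie groups, which we allow to have countably many components, we can treat all inner amenable groups.

\begin{theorem}\label{thm:lie}
Let $G$ be an inner amenable Lie group with Lie algebra $\mathfrak g$. Then the following are equivalent:
\begin{enumerate}
\item $G$ belongs to $\CC$;
\item $G$ is quasi-SIN;
\item the closure of $\Ad(G)$ in $\GL(\mathfrak g)$ is amenable.
\end{enumerate}
\end{theorem}

For example, if $\Gamma\subseteq\GL(n,\Z)$, then $\T^n\rtimes\Gamma\in\CC$ if and only if $\Gamma$ is amenable.

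These results fall short of a complete answer to \cite[Question 8.8]{BEW}. We do not know whether every group in $\CC$ is quasi-SIN, even among inner amenable groups that are neither IN nor Lie.

\subsection{Outline of the paper}
Section~\ref{sec:example} proves Theorem~\ref{thm:example}. Section~\ref{sec:qsin} treats actions of quasi-SIN groups. In Section~\ref{sec:means} we relate the quasi-SIN property to invariant means on character groups. In Section~\ref{sec:construction} we construct the non-amenable actions and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:bernoulli}. Section~\ref{sec:lie} proves Theorem~\ref{thm:lie}, and Section~\ref{sec:questions} lists two questions.

\subsection{Conventions and notation}
A $G$-von Neumann algebra $M$ is \emph{amenable} if there is an equivariant conditional expectation $L^\infty(G)\vnt M\to M$. A $G$-$C^*$-algebra $(A,\alpha)$ is \emph{amenable} if its enveloping $G$-von Neumann algebra $A''_\alpha$ is amenable. This agrees with the definition in \cite{BEW} by a theorem of Alex Bearden and Jason Crann \cite[Theorem 3.6]{BC}. We use the following results from \cite{BEW}. Numbering in \cite{BEW} and \cite{MP} follows the arXiv versions.
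\begin{enumerate}[(F1)]
\item The von Neumann crossed product $A''_\alpha\vnr G$ is a normal quotient of $(A\rtimes_\red G)^{**}$ \cite[Remark 2.8]{BEW}. Hence it is injective if $A\rtimes_\red G$ is nuclear.
\item If $\alpha$ is amenable, then $A\rtimes_\mx G=A\rtimes_\red G$, and this algebra is nuclear if $A$ is \cite[Proposition 5.10 and Theorem 7.2]{BEW}.
\item If $G$ is second countable and $A$ is separable and type I with Hausdorff spectrum $X$, then $\alpha$ is amenable if and only if the induced action on $C_0(X)$ is amenable \cite[Theorem 6.7]{BEW}.
\end{enumerate}

We write $\lambda$ and $\rho$ for the left and right regular representations. Norms of measures are total variation norms, and absolute continuity refers to Haar measure. In Definition~\ref{def:qsin} it is enough to have $\nu(V)>1-\epsilon$, since one can then condition on $V$.

A representation \emph{has almost invariant vectors} if it has them for every finite subset of the group. If a group acts on a countable set $X$, then $X$ has an invariant mean if and only if it carries almost invariant probability measures, if and only if $\ell^2(X)$ has almost invariant vectors. For standard facts on crossed products we refer to \cite{Williams}.

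\section{Inner amenability does not suffice}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. As in the $\mathrm{PSL}(2,\C)$ example of \cite[Section 5.3]{BEW}, we use a central extension in which all representations with a given central character are tempered.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\F_2\subseteq\SL(2,\Z)$ be the free group generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. It acts on $\Z^2$, and dually on $\T^2$. Put $\widetilde G=\T^2\rtimes\F_2$. All elements of $\F_2$ are congruent to the identity modulo $2$, so $Z=\{\pm1\}^2\subseteq\T^2$ is central in $\widetilde G$. Put $G=\widetilde G/Z$. Squaring on $\T^2$ identifies $G$ with $\T^2\rtimes\F_2$. This group is non-amenable, and it is IN because it has a compact open normal subgroup.

The set $S=(1,0)+2\Z^2$ is $\F_2$-invariant. Let $\widetilde G$ act on $\ell^2(S)$ by
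\[
v_t\delta_m=t^m\delta_m,\qquad v_\gamma\delta_m=\delta_{\gamma m}\qquad(t\in\T^2,\ \gamma\in\F_2).
\]
Then $Z$ acts by the character $\zeta(z_1,z_2)=z_1$, so $\Ad v$ defines an action of $G$ on $\K=\K(\ell^2(S))$. By (F3) this action is not amenable.

The nondegenerate covariant representations of $(\K,G)$ are the pairs $(\id\otimes1,v\otimes w)$, where $w$ is a representation of $\widetilde G$ on which $Z$ acts by $\bar\zeta=\zeta$. Hence $\K\rtimes_\mx G$ is the tensor product of $\K$ with the direct summand of $C^*_\mx(\widetilde G)=c_0(\Z^2)\rtimes_\mx\F_2$ belonging to $\zeta$. The same holds for the reduced algebras (see \cite[Section 5.3]{BEW}). The characters of $\T^2$ that restrict to $\zeta$ are the elements of $S$. Therefore
\[
\K\rtimes_\mx G\cong\K\otimes(c_0(S)\rtimes_\mx\F_2),\qquad
\K\rtimes_\red G\cong\K\otimes(c_0(S)\rtimes_\red\F_2),
\]
compatibly with the quotient maps. Since $0\notin S$, all stabilizers of points of $S$ are cyclic. Decomposing $S$ into orbits, we see that the two crossed products agree, and are direct sums of algebras Morita equivalent to $\C$ or $C(\T)$.
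\end{proof}

\begin{remark}
The action on $\Bd(\ell^2(S))$ has injective crossed product by (F1), so it also contradicts \cite[Theorem 4.6]{MP}. The difficulty appears to lie in \cite[Proposition 4.3]{MP}. The projection on $\VN(G)\vnt(M\vnr G)$ constructed there is a module map for the action of the Fourier algebra on the second tensor factor, while the argument needs the action on the first. The flip exchanges the two when $M=\C$, but not in general.
\end{remark}

\section{Actions of quasi-SIN groups}\label{sec:qsin}

In this section we show that quasi-SIN groups belong to $\CC$. The proof adapts the averaging argument of Lau and Paterson \cite{LP}, and needs no countability assumption.

\begin{proposition}\label{prop:qsin}
Let $G$ be quasi-SIN and let $(M,\sigma)$ be a $G$-von Neumann algebra. If $M\vnr G$ is injective, then $(M,\sigma)$ is amenable.
\end{proposition}

\begin{proof}
We may assume that $M\subseteq\Bd(\mathcal H)$ and that $\sigma=\Ad u$ for a unitary representation $u$. Define a unitary $W$ on $L^2(G,\mathcal H)$ by $(W\xi)(t)=u_t\xi(t)$, and put $\pi(m)=W^*(1\otimes m)W$. Then $N=M\vnr G$ is the von Neumann subalgebra of $\Bd(L^2(G))\vnt M$ generated by $\pi(M)$ and $\lambda(G)\otimes1$. It commutes with all $\rho_g\otimes u_g$.

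Let $E$ be a conditional expectation from $\Bd(L^2(G,\mathcal H))$ onto $N$, and define
\[
\Psi:L^\infty(G)\vnt M\to N,\qquad \Psi(f)=E(W^*fW).
\]
Then $\Psi$ is unital and completely positive, and $\Psi(1\otimes m)=\pi(m)$. Since $W^*(\lambda_g\otimes u_g)W=\lambda_g\otimes1\in N$, the map $\Psi$ is equivariant for the action $\Ad(\lambda\otimes1)$ on $N$. It remains to find an equivariant unital completely positive map $\Phi:N\to M$ with $\Phi\circ\pi=\id$, for then $\Phi\circ\Psi$ is the required expectation.

For a unit vector $\xi\in L^2(G)$, let $\Phi_\xi:N\to M$ be the slice map given by the vector state of $\xi$. Put $\gamma_g=\lambda_g\rho_g$. On $N$ we have $\Ad(\lambda_g\otimes1)=\Ad(\gamma_g\otimes u_g)$, and so
\[
\Phi_\xi\big(\Ad(\lambda_g\otimes1)(x)\big)=\sigma_g\big(\Phi_{\gamma_g^*\xi}(x)\big),\qquad
\Phi_\xi(\pi(m))=\int_G|\xi(t)|^2\sigma_{t^{-1}}(m)\,dt.
\]
Let $(\xi_i)$ be the square roots of the densities of the measures in Definition~\ref{def:qsin}. Then $\|\gamma_g\xi_i-\xi_i\|\to0$ for each $g$, and the supports shrink to $e$. Any point-ultraweak cluster point $\Phi$ of $(\Phi_{\xi_i})$ has the required properties.
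\end{proof}

\section{Invariant means on character groups}\label{sec:means}

In this section we show that condition (5) of Theorem~\ref{thm:main} makes every compact normal subgroup $G$-quasi-SIN. We need four lemmas. The first is also used in Section~\ref{sec:construction}.

\begin{lemma}\label{lem:mean}
Let a group $H$ act on a countable abelian group $D$. Suppose that $D\rtimes H$ acts on a countable set $X$, and that every point has finite stabilizer in $D$. If $X$ has a $(D\rtimes H)$-invariant mean, then so does $D$.
\end{lemma}

\begin{proof}
For $x,x'$ in the same $D$-orbit, let $m_{x,x'}$ be the uniform probability measure on the finite set $\{\chi\in D:\chi x=x'\}$. For a probability measure $p$ on $X$, define a probability measure on $D$ by
\[
\theta(p)=\sum_{x\in X}\ \sum_{x'\in Dx}\frac{p(x)p(x')}{p(Dx)}\,m_{x,x'},
\]
where orbits of measure zero are omitted. For non-zero positive summable functions $a,b$ we have
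\[
\Big\|\frac{a\otimes a}{\|a\|_1}-\frac{b\otimes b}{\|b\|_1}\Big\|_1
\le\|a-b\|_1+\Big\|\frac{\|b\|_1}{\|a\|_1}a-b\Big\|_1\le3\|a-b\|_1 .
\]
Applying this on each orbit gives $\|\theta(p)-\theta(q)\|\le3\|p-q\|$. For $h\in H$ we have $h\theta(p)=\theta(hp)$, so $\|h\theta(p)-\theta(p)\|\le3\|hp-p\|$.

For $\chi\in D$ we have $\chi m_{x,x'}=m_{x,\chi x'}$. Thus $\chi\theta(p)$ is given by the formula for $\theta(p)$ with $p(x')$ replaced by $(\chi p)(x')$, and $\|\chi\theta(p)-\theta(p)\|\le\|\chi p-p\|$. So $\theta$ takes almost invariant measures to almost invariant measures.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let a group $H$ act on a compact metrizable abelian group $T$ with dual $D$. If $D$ has a $(D\rtimes H)$-invariant mean, then $T$ is $H$-quasi-SIN.
\end{lemma}

\begin{proof}
Let $V$ be an open neighbourhood of $e$ and let $Q\subseteq H$ be finite. By compactness there are a finite set $S\subseteq D$ and $c>0$ with $\sum_{\chi\in S}|\chi(t)-1|^2\ge c$ for all $t\notin V$. Take a unit vector in $\ell^2(D)$ that is moved by less than $\delta$ by each element of $S\cup Q$. Let $\xi\in L^2(T)$ be its Fourier transform and put $\nu=|\xi|^2dt$. Then $\|h\nu-\nu\|\le2\delta$ for $h\in Q$, and
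\[
c\,\nu(T\smallsetminus V)\le\sum_{\chi\in S}\|\chi\xi-\xi\|_2^2\le|S|\delta^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:extension}
Let a group $G$ act on a second countable locally compact group $K$, and let $N$ be a compact normal $G$-invariant subgroup of $K$. If $N$ and $K/N$ are $G$-quasi-SIN, then so is $K$.
\end{lemma}

\begin{proof}
Fix $V$, $Q$ and $\epsilon$, and let $q:K\to K/N$ be the quotient map. Choose a neighbourhood $V_1$ of $e$ with $V_1V_1\subseteq V$, and a measure $\nu$ on $N$ as in Definition~\ref{def:qsin} for $V_1\cap N$, $Q$ and $\epsilon$. Translation is continuous on $L^1(N)$. Hence there is an open neighbourhood $V_2\subseteq V_1$ of $e$ such that
\begin{equation}\label{eq:small}
\|\delta_n*\nu-\nu\|<\epsilon\quad\text{for all } n\in N\cap V_2^{-1}g(V_2)\text{ and }g\in Q.
\end{equation}
For $x\in q(V_2)$, let $\sigma_x$ be the $N$-invariant probability measure on the coset $q^{-1}(x)$, conditioned on $V_2$. Choose a measure $\eta$ on $K/N$ as in Definition~\ref{def:qsin} for the neighbourhood $q(V_2)\cap\bigcap_{g\in Q}g^{-1}q(V_2)$, and put
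\[
\nu'=\int\sigma_x*\nu\;d\eta(x).
\]
Then $\nu'(V)=1$, and $\nu'$ is absolutely continuous by Weil's integration formula.

Let $g\in Q$. The measures $g\sigma_x$ and $\sigma_{gx}$ live on the same coset, in $g(V_2)$ and $V_2$ respectively. So \eqref{eq:small} gives $\|g\sigma_x*\nu-\sigma_{gx}*\nu\|\le\epsilon$. Consequently
\[
\|g\nu'-\nu'\|\le\|g\nu-\nu\|+\epsilon+\|g\eta-\eta\|<3\epsilon.\qedhere
\]
\end{proof}

By a \emph{semisimple product} we mean a countable product $S=\prod_{i\in I}S_i$ in which each $S_i$ is a non-abelian finite simple group or a compact connected simple Lie group with trivial centre. The $S_i$ are the minimal non-trivial closed normal subgroups of $S$, so every automorphism of $S$ permutes them.

\begin{lemma}\label{lem:product}
Let a group $G$ act on a semisimple product $S=\prod_{i\in I}S_i$. Suppose that for all finite sets $J\subseteq I$ and $Q\subseteq G$, and all $\epsilon>0$, there is a probability measure $p$ on the set of finite subsets of $I$ such that $p\{P:J\subseteq P\}>1-\epsilon$ and $\|gp-p\|<\epsilon$ for $g\in Q$. Then $S$ is $G$-quasi-SIN.
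\end{lemma}

\begin{proof}
For $r>0$, let $B_i(r)$ be $\{e\}$ if $S_i$ is finite. Otherwise let it be the open ball of radius $r$ about $e$ for the metric given by the Killing form. For finite $P\subseteq I$ put
\[
B_P=\prod_{i\in P}B_i(r)\times\prod_{i\notin P}S_i,
\]
and let $\nu_P$ be Haar measure conditioned on $B_P$. Then $g\nu_P=\nu_{gP}$. A given neighbourhood of $e$ contains $B_J$ for suitable $J$ and $r$, and then $\sum_Pp(P)\nu_P$ is the required measure.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:compact}
Let $K$ be a compact normal subgroup of a second countable locally compact group $G$. Suppose that $D(L)$ has a $(D(L)\rtimes N_G(L))$-invariant mean for every closed subgroup $L$ of $K$. Then $K$ is $G$-quasi-SIN.
\end{proposition}

\begin{proof}
Let $N'\subseteq N\subseteq K$ be closed normal subgroups of $G$. We first show that $N/N'$ is $G$-quasi-SIN if it is abelian or a semisimple product.

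If $N/N'$ is abelian, its dual $D'$ is a $G$-invariant subgroup of $D(N)$, and acts freely on $D(N)$. The hypothesis and Lemma~\ref{lem:mean} give a $(D'\rtimes G)$-invariant mean on $D'$, and Lemma~\ref{lem:fourier} applies.

Suppose that $N/N'=\prod_{i\in I}S_i$ is a semisimple product. If $S_i$ is connected, let $T_i$ be a maximal torus of $S_i$. If $S_i$ is finite, let $T_i$ be a Sylow subgroup for the smallest prime dividing $|S_i|$. Let $L$ be the preimage of $T=\prod_iT_i$ in $N$, and put $H=N_G(L)$. By conjugacy of maximal tori and of Sylow subgroups, every $g\in G$ maps $T$ to an $N/N'$-conjugate of $T$. Thus $G=NH$. As $N$ acts trivially on $I$, the groups $G$ and $H$ induce the same permutations of $I$.

The group $D'=\bigoplus_iD(T_i)$ is an $H$-invariant subgroup of $D(L)$. By Lemma~\ref{lem:mean} it carries probability measures $p_0$ that are almost invariant under $D'\rtimes H$. Each $D(T_i)$ contains a non-trivial element, and translation by it moves the set $\{\chi:i\notin\supp\chi\}$ off itself. Given a finite set $J\subseteq I$, we may therefore assume that these sets have $p_0$-measure at most $2/3$ for $i\in J$. Let $p$ be the law of the union of the supports of $k$ independent samples from $p_0$. Then
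\[
p\{P:J\subseteq P\}\ge1-|J|(2/3)^k,\qquad\|hp-p\|\le k\|hp_0-p_0\|\quad(h\in H).
\]
Choosing first $k$ and then $p_0$, we obtain the hypothesis of Lemma~\ref{lem:product}.

It remains to assemble $K$ from such pieces. Let $K^\circ$ be its identity component. The quotient of $K^\circ$ by its centre is a semisimple product \cite[Theorem 9.24]{HM}, so $K^\circ$ is $G$-quasi-SIN by Lemma~\ref{lem:extension}.

Put $R_0=K/K^\circ$, and let $R_{n+1}$ be the intersection of the maximal open normal subgroups of the profinite group $R_n$. These subgroups are $G$-invariant. Each $R_n/R_{n+1}$ is a product of finite simple groups \cite[Section 8.2]{RZ}, so its quotient by its centre is a semisimple product. By Lemma~\ref{lem:extension}, every $R_0/R_n$ is $G$-quasi-SIN.

Let $U$ be an open normal subgroup of $R_0$, and let $R_0=U_0\supset\dots\supset U_n=U$ come from a composition series of $R_0/U$. If $R_j\subseteq U_j$, then the image of $R_j$ in $U_j/U_{j+1}$ is normal, hence trivial or simple, and so $R_{j+1}\subseteq U_{j+1}$. Thus $R_n\subseteq U$. Lifting measures from $R_0/R_n$ now shows that $R_0$ is $G$-quasi-SIN. One more application of Lemma~\ref{lem:extension} finishes the proof.
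\end{proof}

\section{Non-amenable actions with continuous-trace crossed products}\label{sec:construction}

In this section we construct a non-amenable action from any compact subgroup for which condition (5) of Theorem~\ref{thm:main} fails. In Section~\ref{sec:tree} we build a cocycle over a non-amenable action of the free group. In Section~\ref{sec:induce} we use it to induce an action of $G$.

\subsection{A random labelled tree}\label{sec:tree}

Let $\F$ be the free group on $a,b$. Its Cayley tree has vertex set $\F$ and edges $\{v,vs\}$ for $s\in\{a^{\pm1},b^{\pm1}\}$. A \emph{cocycle} on an $\F$-space $Y$ with values in a discrete group $\Lambda$ is a continuous map $c:\F\times Y\to\Lambda$ with $c(vw,y)=c(v,wy)c(w,y)$.

The next result combines two known ideas. One is the first moment criterion for transience of tree-indexed random walks, due to Itai Benjamini and Yuval Peres \cite{BP}. The other is to replace free subgroups by invariant random trees, as in the work of Damien Gaboriau and Russell Lyons \cite{GL}.

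\begin{proposition}\label{prop:tree}
Let $\mu$ be a finitely supported symmetric probability measure on a discrete group $\Lambda$. Let $B_1,B_2,\dots$ be subsets of $\Lambda$, and suppose that there are constants $\kappa_j$ with $\mu^{*n}(B_j)\le\kappa_j4^{-n}$ for all $j$ and $n$. Then there are a second countable locally compact $\F$-space $Y$, a compact open set $Z\subseteq Y$ with $\F Z=Y$, and a cocycle $c:\F\times Y\to\Lambda$ such that:
\begin{enumerate}[(i)]
\item $c(w,\cdot)$ takes finitely many values for each $w\in\F$;
\item for each $j$, only finitely many $w\in\F$ satisfy $c(w,y)\in B_j$ for some $y\in Z\cap w^{-1}Z$;
\item $C_0(Y)\rtimes_\mx\F$ is not nuclear.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose integers $n_j\ge1$ so large that
\begin{equation}\label{eq:sum}
\sum_j\sum_{n\ge n_j}2n\,3^{n-1}\kappa_j4^{-n}<\frac1{10}.
\end{equation}
A \emph{labelling} of a non-empty subtree $T$ assigns to each oriented edge $(v,v')$ of $T$ an element $\ell(v,v')\in\supp\mu$, with $\ell(v',v)=\ell(v,v')^{-1}$. We give the edges outside $T$ the label $1$. For arbitrary vertices we let $\ell(v,v')$ be the ordered product of the labels along the geodesic from $v$ to $v'$, so that $\ell(v,v')\ell(v',v'')=\ell(v,v'')$. Call a geodesic in $T$ from $v$ to $v'$ \emph{bad} if for some $j$ it has length at least $n_j$ and $\ell(v,v')\in B_j$.

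Let $Y$ be the set of labelled subtrees $y=(T,\ell)$ without bad geodesics, with the topology of pointwise convergence and the action of $\F$ by left translation. Adding the empty tree makes $Y$ compact and metrizable. The set $Z=\{(T,\ell)\in Y:e\in T\}$ is compact and open, and its translates cover $Y$. The formula
\[
c(w,(T,\ell))=\ell(w^{-1},e)
\]
defines a cocycle that satisfies (i). If $y$ and $wy$ lie in $Z$, then the geodesic from $w^{-1}$ to $e$ lies in $T$. So $c(w,y)\in B_j$ forces $|w|<n_j$, which gives (ii).

For (iii), label the edges of the whole Cayley tree independently with law $\mu$. The product of the labels along a geodesic of length $n$ has law $\mu^{*n}$, and a given edge lies on $2n3^{n-1}$ oriented geodesics of length $n$. Delete every edge that lies on a bad geodesic. By \eqref{eq:sum}, each edge is deleted with probability less than $1/10$. The component of $e$ in what remains is a random element of $Z$. Let $\nu$ be its law.

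The labelling and the deletion rule are translation invariant. Hence the measures $w\nu$ on the open sets $wZ$ agree on overlaps, and they patch together to an $\F$-invariant Radon measure on $Y$. For the associated representation $U$ of $\F$ on $L^2(Y)$, and each generator $s\in\{a^{\pm1},b^{\pm1}\}$, we have
\[
\|1_Z\|_2=1,\qquad\langle U_s1_Z,1_Z\rangle=\nu(Z\cap sZ)>\tfrac9{10}.
\]

Suppose that $C_0(Y)\rtimes_\mx\F$ is nuclear. Then the action is amenable \cite[Th\'eor\`eme 4.5]{AD87}, so the maximal and reduced crossed products agree. As $U$ is part of a nondegenerate covariant representation, it is weakly contained in the regular representation. Kesten's computation \cite{Kesten} then gives $\|\frac14\sum_sU_s\|\le\sqrt3/2<9/10$, a contradiction.
\end{proof}

\subsection{The induced action}\label{sec:induce}

For the rest of this section $G$ is second countable and $L$ is a compact subgroup. We put
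\[
H=N_G(L),\qquad D=D(L),\qquad\Lambda=D\rtimes H,
\]
and regard $\Lambda$ as a discrete group. It acts on the countable set $\widehat L$ of classes of irreducible representations by $(\chi,h)\pi=\chi\otimes\pi(h^{-1}\cdot h)$. It acts on $G/L$ by $(\chi,h)xL=xh^{-1}L$, and on $L^2(H)$ through the left regular representation of $H$.

\begin{lemma}\label{lem:gap}
Suppose that $D$ has no $\Lambda$-invariant mean. Then there are a space $Y$ and a cocycle $c:\F\times Y\to\Lambda$ such that $C_0(Y)\rtimes_\mx\F$ is not nuclear, and such that the actions
\[
w(y,x)=(wy,c(w,y)x)
\]
of $\F$ on $Y\times\widehat L$ and on $Y\times G/L$ are free and proper.
\end{lemma}

\begin{proof}
We first claim that neither $\ell^2(\widehat L)$ nor $L^2(H)$ has almost invariant vectors for $\Lambda$. If $\chi\otimes\pi\cong\pi$, then $\chi$ is contained in $\pi\otimes\bar\pi$. So the stabilizers in $D$ of points of $\widehat L$ are finite, and Lemma~\ref{lem:mean} gives the claim for $\ell^2(\widehat L)$.

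Suppose that $L^2(H)$ has almost invariant vectors. Let $Q\subseteq H$ and $S\subseteq D$ be finite, and let $\epsilon>0$. There is a compactly supported probability measure $\omega$ on $H$ with $\|h\omega-\omega\|<\epsilon$ for $h\in Q$. As $H$ acts continuously on the discrete group $D$, the set $S'=\{h^{-1}\chi:h\in\supp\omega,\ \chi\in S\}$ is finite. Take a probability measure $p$ on the abelian group $D$ that is $\epsilon$-invariant under translation by $S'$. Then $\int hp\,d\omega(h)$ is $\epsilon$-invariant under $Q$ and $S$. This contradicts the hypothesis, and proves the claim.

By the claim, the uniform measure on some finite symmetric subset of $\Lambda$ containing the identity acts with norm less than one in both representations. Let $\mu$ be a convolution power of it that acts with norm at most $1/4$. For a finite set $P\subseteq\widehat L$ we get
\[
\mu^{*n}\{g\in\Lambda:gP\cap P\ne\emptyset\}\le\langle\mu^{*n}1_P,1_P\rangle\le|P|\,4^{-n}.
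\]
For a compact set $C\subseteq H$ and a compact neighbourhood $U$ of $e$ in $H$ we get
\[
\mu^{*n}(D\times C)\le\|1_U\|_2^{-2}\langle\mu^{*n}1_U,1_{CU}\rangle\le\|1_U\|_2^{-1}\|1_{CU}\|_2\,4^{-n}.
\]
Choose finite sets $P_j$ increasing to $\widehat L$, and compact sets $C_j$ whose interiors increase to $H$. Apply Proposition~\ref{prop:tree} to
\[
B_j=\{g\in\Lambda:gP_j\cap P_j\ne\emptyset\}\cup(D\times C_j).
\]

Let $X$ be $\widehat L$ or $G/L$, and let $C\subseteq X$ be compact. The set $\{g\in\Lambda:gC\cap C\ne\emptyset\}$ lies in some $B_j$. By (ii), only finitely many translates of $Z\times C$ meet $Z\times C$. By (i), every compact subset of $Y\times X$ is covered by finitely many translates of such a set. Hence the action is proper, and it is free because $\F$ is torsion free.
\end{proof}

We also need the following standard fact.

\begin{lemma}\label{lem:proper}
Let $\F$ act on a continuous-trace algebra $B$, freely and properly on $\widehat B$. Then $B\rtimes_\mx\F=B\rtimes_\red\F$, and this algebra has continuous trace with spectrum $\widehat B/\F$.
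\end{lemma}

\begin{proof}
The space $\widehat B$ is covered by open sets $O$ whose translates are pairwise disjoint. Let $B_O$ be the ideal of $B$ with spectrum $O$. The invariant ideal that it generates is $c_0(\F,B_O)$ with the translation action, and both crossed products of this ideal equal $B_O\otimes\K(\ell^2(\F))$. These algebras are ideals of $B\rtimes_\mx\F$ with dense sum, and $\widehat B/\F$ is Hausdorff. The assertions follow.
\end{proof}

\begin{theorem}\label{thm:construction}
Suppose that $D$ has no $\Lambda$-invariant mean. Then $G$ has a non-amenable action on a separable continuous-trace algebra $A$ such that $A\rtimes_\mx G=A\rtimes_\red G$ has continuous trace.
\end{theorem}

\begin{proof}
Let $E=C_0(G)\rtimes L$, where $L$ acts by right translation, and let $u_l$ be the canonical unitaries in its multiplier algebra. The algebra $E$ is Morita equivalent to $C_0(G/L)$ \cite{Green}, so it has continuous trace with spectrum $G/L$. The group $G$ acts on $E$ by left translation on $C_0(G)$, fixing each $u_l$. A commuting action $\beta$ of $\Lambda$ is given by
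\[
\beta_h(f)=f(\,\cdot\,h),\quad\beta_h(u_l)=u_{hlh^{-1}},\qquad
\beta_\chi(f)=f,\quad\beta_\chi(u_l)=\overline{\chi(l)}u_l,
\]
for $h\in H$, $\chi\in D$ and $f\in C_0(G)$. It induces on $G/L$ the action described above.

Let $Y$ and $c$ be as in Lemma~\ref{lem:gap}. For any $\Lambda$-algebra $(B,\beta)$, we let $\F$ act on $C_0(Y,B)$ by $(wf)(wy)=\beta_{c(w,y)}(f(y))$. Define
\[
A=C_0(Y,E)\rtimes\F,
\]
with the action of $G$ coming from $E$. By Lemma~\ref{lem:proper}, the choice of completion does not matter, and $A$ has continuous trace with spectrum
\[
X=(Y\times G/L)/\F.
\]
The induced action of $G$ on $X$ is by left translation on $G/L$.

\emph{The crossed product.} For both the maximal and the reduced completion we have
\[
E\rtimes G\cong(C_0(G)\rtimes G)\rtimes L\cong\K(L^2(G))\rtimes_{\Ad\rho}L\cong\K(L^2(G))\otimes C^*(L).
\]
This algebra has continuous trace with spectrum $\widehat L$. The representation $\sigma_\pi$ belonging to $\pi\in\widehat L$ acts on $L^2(G)\otimes V_\pi$. In it $C_0(G)$ acts by multiplication, $G$ acts by $\lambda\otimes1$, and $u_l$ acts by $\rho_l\otimes\pi(l)$. Thus $\sigma_\pi\circ\beta_\chi^{-1}=\sigma_{\chi\otimes\pi}$, and $\rho_h\otimes1$ intertwines $\sigma_\pi\circ\beta_h^{-1}$ with $\sigma_{\pi(h^{-1}\cdot h)}$. So $\beta$ induces the given action of $\Lambda$ on $\widehat L$.

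Since the actions of $G$ and $\F$ commute, we obtain
\[
A\rtimes_\mx G\cong C_0(Y,E\rtimes G)\rtimes_\mx\F,\qquad
A\rtimes_\red G\cong C_0(Y,E\rtimes G)\rtimes_\red\F,
\]
compatibly with the quotient maps. The action of $\F$ on $Y\times\widehat L$ is free and proper. By Lemma~\ref{lem:proper} the two algebras agree and have continuous trace.

\emph{Non-amenability.} Suppose that the action on $A$ is amenable. By (F3) and (F2), the algebra $C_0(X)\rtimes_\mx G$ is nuclear. The Morita equivalence between $C_0(X)$ and $C_0(Y\times G/L)\rtimes\F$ from \cite{Green} is $G$-equivariant. By \cite{Combes}, it follows that
\[
\big(C_0(Y\times G/L)\rtimes\F\big)\rtimes_\mx G\cong C_0\big(Y,\,C_0(G/L)\rtimes_\mx G\big)\rtimes_\mx\F
\]
is nuclear. Here $\Lambda$ acts on $C_0(G/L)\rtimes_\mx G$ through right translation by $H$. The characters in $D$ have disappeared.

Identify $L^2(G/L)$ with the $\rho(L)$-fixed vectors in $L^2(G)$. This subspace is invariant under $\rho(H)$. The natural representation maps $C_0(G/L)\rtimes_\mx G$ onto $\K(L^2(G/L))$, and carries the action of $H$ to $\Ad\rho$. Hence the quotient $C_0(Y,\K(L^2(G/L)))\rtimes_\mx\F$ is nuclear. Write $h(w,y)$ for the $H$-component of $c(w,y)$. The unitaries $y\mapsto\rho_{h(w,w^{-1}y)}$ give an exterior equivalence between this action of $\F$ and translation on $Y$. So the quotient is isomorphic to
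\[
\K(L^2(G/L))\otimes(C_0(Y)\rtimes_\mx\F),
\]
which is not nuclear by Lemma~\ref{lem:gap}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1) $\Rightarrow$ (2) is Proposition~\ref{prop:qsin}, and (2) $\Rightarrow$ (3) follows from (F1). Continuous-trace algebras are nuclear, which gives (3) $\Rightarrow$ (4). The implication (4) $\Rightarrow$ (5) is Theorem~\ref{thm:construction}.

Assume (5), and let $K$ be a compact normal subgroup with $G/K$ quasi-SIN. By Proposition~\ref{prop:compact}, $K$ is $G$-quasi-SIN, so $G$ is quasi-SIN by Lemma~\ref{lem:extension}. Finally, every IN group has a compact normal subgroup with SIN quotient, by a theorem of Iwasawa \cite{Iwasawa}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bernoulli}]
If $\Gamma$ is amenable, then so is $G$, and all its actions are amenable. Suppose that $\Gamma$ is not amenable, and take $L=(\Z/2)^\Gamma$. Then $D(L)$ is the group of finite subsets of $\Gamma$. A translation invariant mean on this infinite group gives weight zero to the empty set. If it were also $\Gamma$-invariant, then averaging the uniform measures on the non-empty finite sets would give an invariant mean on $\Gamma$. So Theorem~\ref{thm:construction} applies.
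\end{proof}

\section{Inner amenable Lie groups}\label{sec:lie}

In this section we prove Theorem~\ref{thm:lie}, by showing that the last part of Theorem~\ref{thm:main} applies to every inner amenable Lie group. The first two statements use only standard arguments.

\begin{lemma}\label{lem:linear}
Let $V$ be a finite-dimensional real vector space and let $\Gamma$ be a subgroup of $\GL(V)$. If $L^2(V)$ has almost invariant vectors for $\Gamma$, then the closure $\overline\Gamma$ is amenable.
\end{lemma}

\begin{proof}
Let $d=\dim V$. The bases of $V$ form a conull subset of $V^d$ on which $\GL(V)$ acts freely and transitively. So $L^2(V)^{\otimes d}$ is the regular representation of $\GL(V)$, and its restriction to $\overline\Gamma$ is a multiple of the regular representation. It has almost invariant vectors for $\Gamma$, so $L^\infty(\overline\Gamma)$ has a $\Gamma$-invariant mean. The restriction of this mean to the uniformly continuous functions is $\overline\Gamma$-invariant.
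\end{proof}

\begin{proposition}\label{prop:ad}
A Lie group $G$ is quasi-SIN if and only if the closure of $\Ad(G)$ in $\GL(\mathfrak g)$ is amenable.
\end{proposition}

\begin{proof}
The exponential map is equivariant and is a diffeomorphism near $0$. So $G$ is quasi-SIN if and only if the vector group $\mathfrak g$ is $G$-quasi-SIN. In that case the square roots of the densities are almost invariant vectors in $L^2(\mathfrak g)$, and Lemma~\ref{lem:linear} applies.

Conversely, suppose that the closure is amenable, and fix $V\subseteq\mathfrak g$, $Q$ and $\epsilon$. Take a compactly supported probability measure $\omega$ on the closure that is $\epsilon$-invariant under $\Ad(Q)$. Take an absolutely continuous probability measure $\nu_0$ on $\mathfrak g$ with $\supp\omega\cdot\supp\nu_0\subseteq V$. Then $\int t\nu_0\,d\omega(t)$ is the required measure.
\end{proof}

\begin{proposition}\label{prop:inner}
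Every inner amenable Lie group $G$ has a compact normal subgroup with quasi-SIN quotient.
\end{proposition}

\begin{proof}
The largest compact normal subgroup of the identity component $G^\circ$ is normal in $G$, and the quotient of $G$ by it is inner amenable. So we may assume that $G^\circ$ has no non-trivial compact normal subgroup, and we must show that $G$ is quasi-SIN.

Let $\mathfrak n\subseteq\mathfrak r\subseteq\mathfrak g$ be the nilradical and the radical, and let $N$ be the nilradical of $G^\circ$. A connected nilpotent Lie group has a unique maximal compact subgroup. For $N$ this subgroup is normal in $G^\circ$, hence trivial. Thus $N$ is simply connected, and $\exp:\mathfrak n\to N$ is an equivariant diffeomorphism that takes Lebesgue measure to Haar measure.

By \cite[Proposition 3.2]{CT}, a group is inner amenable if and only if its group von Neumann algebra has a conjugation invariant state. Restrict such a state on $\VN(G)$ to $\VN(N)$. Day's convexity argument gives normal states $\varphi_i$ on $\VN(N)$ with $\|g\varphi_i-\varphi_i\|\to0$ for all $g\in G$. By the Powers--St{\o}rmer inequality, the corresponding vectors in the standard form $L^2(N)\cong L^2(\mathfrak n)$ are almost invariant. So the image of $G$ in $\GL(\mathfrak n)$ has amenable closure, by Lemma~\ref{lem:linear}.

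Restricting the state to $\VN(G^\circ)$ shows that $G^\circ$ is inner amenable. A connected inner amenable group is amenable \cite{LR87}. Hence $\mathfrak g/\mathfrak r$ is a compact semisimple Lie algebra, and its automorphism group is compact. Finally, derivations of $\mathfrak g$ map $\mathfrak r$ into $\mathfrak n$, and $\Aut(\mathfrak g)$ has finitely many components. So $G$ acts on $\mathfrak r/\mathfrak n$ through a finite group.

It follows that $\Ad(G)$ lies in a closed group of block triangular matrices whose diagonal blocks range over amenable groups. This group is amenable, and Proposition~\ref{prop:ad} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
The equivalence of (1) and (2) follows from Proposition~\ref{prop:inner} and Theorem~\ref{thm:main}. The equivalence of (2) and (3) is Proposition~\ref{prop:ad}.
\end{proof}

\section{Some questions}\label{sec:questions}

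Theorems~\ref{thm:main} and~\ref{thm:lie} leave the following case of the original problem open.

\begin{question}
Is every inner amenable group in $\CC$ quasi-SIN?
\end{question}

Outside the inner amenable groups, compact subgroups cannot tell the whole story. For instance, $\SL(2,\R)$ satisfies condition (5) of Theorem~\ref{thm:main} but is not in $\CC$. One might try to twist by characters of non-compact subgroups as well. The Heisenberg group $N$ is a test case, because its infinite-dimensional irreducible representations are unchanged by tensoring with characters.

\begin{question}
Let $\F_2\subseteq\SL(2,\R)$ be a Schottky group. Does $N\rtimes\F_2$ belong to $\CC$?
\end{question}

This group is not quasi-SIN by Proposition~\ref{prop:ad}, so a positive answer would show that $\CC$ is strictly larger than the class of quasi-SIN groups.

\end{document}
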